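\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eP}{\epsilon_{\mathrm P}}
\newcommand{\eA}{\epsilon_{\mathrm A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Universal gap scaling of the quantum Ising ring with an arbitrary mass profile}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The finite-size scaling function for the lowest gap of the nearly critical quantum Ising ring is known for a uniform mass and a single defect. We determine it for an arbitrary mass profile, which may contain any number of defects or be as rough as white noise, and prove that the lattice gap converges to it. We also show that the gap of every ferromagnetic ring is controlled by one explicit sum over clusters of spins. If the product of the fields does not exceed that of the bonds, the ratio of the gap to this estimate lies between $1/\sqrt\pi$ and $1$ for all sizes and couplings. When the products are equal, it lies between $\pi/4$ and $1$. All these constants are optimal. At fixed products, the uniform ring has the largest gap. Finally, we describe the crossover from the clean to the infinite-randomness critical point, and derive the limiting distribution of the logarithm of the gap and the decay rates of its moments without a renormalization-group approximation.
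\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

The lowest gap of a finite system is one of the most direct probes of a quantum phase transition. At a conformal critical point in one dimension it measures a scaling dimension~\cite{Cardy}. Near that point, the gap multiplied by the system size becomes a universal function of the relevant couplings. These couplings need not be constant in space, since a sample may contain impurities, gradients, or disorder. The universal object is then a functional of a spatial profile, and much less is known about it.

We study this functional for the transverse-field Ising ring of $N\ge2$ spins,
\begin{equation}
 \mathcal H=-\frac12\sum_{j=1}^N h_j\sigma^x_j
 -\frac12\sum_{j=1}^{N-1}J_j\sigma^z_j\sigma^z_{j+1}
 -\frac{\eta}{2}J_N\sigma^z_N\sigma^z_1 ,
\label{eq.H}
\end{equation}
where $h_j,J_j>0$ are arbitrary and are extended periodically in $j$. The ring is ferromagnetic for $\eta=1$ and frustrated for $\eta=-1$. Any other choice of signs reduces to one of these by spin rotations. The overall deviation from criticality is measured by
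\begin{equation}
 S=\sum_{j=1}^N\ln\frac{h_j}{J_j},
\end{equation}
which is negative on the ordered side. We write $S_+=\max(S,0)$.

The model maps to free fermions~\cite{LSM,Pfeuty}, and its finite-size spectrum has a long history. The scaling function of the uniform ring goes back to Hamer and Barber~\cite{HamerBarber} and Sachdev~\cite{Sachdev}. At the bulk critical point, defect spectra and the fusion of defects are understood in detail~\cite{HPS,OA,BBR}. Off criticality, a single defect was studied in Refs.~\cite{AKS,CPV}, a field of period two in Ref.~\cite{Varizi}, and a mass-reversing interface on the infinite line in Ref.~\cite{BajnokLiu}. The work closest to ours is that of Oshikawa~\cite{Oshikawa}, who used the continuum Majorana theory to obtain the scaling function of the gap for a uniform mass and one bond of arbitrary strength. He separated the gap into a difference of zero-point energies and the energy of an occupied mode, which is present or absent according to an effective fermion parity. We use the same separation.

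For general couplings, the exact estimates known to us concern open chains, where the gap is a single fermion energy. Alcaraz, Hoyos, and Pimenta~\cite{AHP} bounded it through the first coefficients of the characteristic polynomial. Juh\'asz~\cite{Juhasz} obtained explicit upper and lower bounds from a random-walk representation. Tang \textit{et al.}~\cite{Tang} proved a stretched-exponential upper bound on the gap within one parity sector of a random open chain. The gap distribution of random chains, both open and periodic, was calculated by Fisher and Young~\cite{FY} within the strong-disorder renormalization group~\cite{Fisher}.

A ring is harder than an open chain because its two lowest states obey different fermion boundary conditions. The gap is a difference between two extensive energies, and it can be exponentially smaller than every fermion energy. Bounds on individual levels therefore do not control it.

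In this paper we handle this cancellation for all couplings. Let $C=[i,j]$, with $1\le i\le N$ and $i\le j<i+N$, be an arc of consecutive sites. There are $N^2$ arcs, of which $N$ cover the ring and differ in the bond that they omit. Define
\begin{equation}
 h_C=\frac{h_ih_{i+1}\cdots h_j}{J_i\cdots J_{j-1}},
 \qquad
 \cE_*=\Bigl(\sum_C h_C^{-2}\Bigr)^{-1/2}.
\label{eq.hC}
\end{equation}
The quantity $h_C$ is the effective cluster field of Ref.~\cite{Fisher}, and for an open chain $\cE_*$ reduces to the lower bound of Ref.~\cite{Juhasz}. We will prove that the gap $\cE$ of every ferromagnetic ring obeys
\begin{equation}
 \frac1{\sqrt\pi}\le\frac{\cE}{\cE_*}\le\sqrt{1+\frac{S_+}{2}} .
\label{eq.main}
\end{equation}
The same cluster fields determine the gap exactly. This leads to our main result, the scaling functional~\eqref{eq.Delta} for an arbitrary mass profile, of which the function of Ref.~\cite{Oshikawa} is the case of a constant mass plus one delta function.

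Section~\ref{sec.exact} gives the exact lattice gap. Section~\ref{sec.bounds} proves Eq.~\eqref{eq.main}, its refinements, and the extremal property of the uniform ring. The scaling limit is taken in Sec.~\ref{sec.scaling}, random rings are treated in Sec.~\ref{sec.random}, and Sec.~\ref{sec.conclusion} concludes. The appendices contain the parity bookkeeping, a concavity property, and two probabilistic calculations.

\section{Arbitrary couplings}
\label{sec.exact}

Define the $N\times N$ matrix $M_\theta$ by
\begin{equation}
 (M_\theta f)_j=h_jf_j-J_jf_{j+1},\qquad f_{N+1}=e^{i\theta}f_1 ,
\end{equation}
so that
\begin{equation}
 \det M_\theta=\prod_jh_j-e^{i\theta}\prod_jJ_j .
\label{eq.detM}
\end{equation}
Its singular values $\epsilon_1(\theta)\le\dots\le\epsilon_N(\theta)$ are the fermion energies, for periodic fermions at $\theta=0$ and antiperiodic fermions at $\theta=\pi$ (Appendix~\ref{app.JW}). We abbreviate $\eP=\epsilon_1(0)$ and $\eA=\epsilon_1(\pi)$.

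The characteristic polynomial is
\begin{equation}
 \prod_n\bigl[\omega^2+\epsilon_n(\theta)^2\bigr]
 =\det\begin{pmatrix}\omega&M_\theta^\dagger\\-M_\theta&\omega\end{pmatrix}.
\end{equation}
The off-diagonal entries of this matrix lie on a cycle of $2N$ vertices, whose edges carry $h_1,J_1,h_2,\dots,J_N$ in order. Two kinds of permutations contribute to the determinant. Products of disjoint transpositions give a monomer-dimer sum~\cite{HeilmannLieb}, with weight $\omega$ for a monomer and $h_j^2$ or $J_j^2$ for a dimer. The two rotations of the whole cycle give a term independent of $\omega$. Comparison with Eq.~\eqref{eq.detM} at $\omega=0$ shows that this term is $-2\cos\theta\prod_jh_jJ_j$.

Now compare each dimer configuration with the one that occupies all $h$ edges. Their symmetric difference is either the whole cycle, or a union of disjoint alternating paths that begin and end with $h$ edges. Each such path is an arc $C$, and it multiplies the weight by $\omega^2h_C^{-2}$. With $z=\omega^2$ we obtain
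\begin{equation}
 \prod_n\bigl[z+\epsilon_n(\theta)^2\bigr]
 =\bigl[D(z)-2\cos\theta\bigr]\prod_jh_jJ_j ,
\label{eq.char}
\end{equation}
where the discriminant $D$ is
\begin{equation}
 D(z)=2\cosh S+e^S\sum_{n\ge1}Z_nz^n,\qquad
 Z_n=\sum_{\{C_1,\dots,C_n\}}\prod_{k=1}^nh_{C_k}^{-2}.
\label{eq.D}
\end{equation}
The last sum runs over sets of $n$ arcs, no two of which share a site. In particular $Z_1=\cE_*^{-2}$.

The identity
\begin{equation}
 \int_0^\infty\ln\frac{\omega^2+p^2}{\omega^2+q^2}\,d\omega=\pi(p-q),
 \qquad p,q\ge0,
\label{eq.logint}
\end{equation}
turns the difference of zero-point energies into
\begin{equation}
 I\equiv\frac12\sum_n\bigl[\epsilon_n(\pi)-\epsilon_n(0)\bigr]
 =\frac1{2\pi}\int_0^\infty\ln\frac{D(\omega^2)+2}{D(\omega^2)-2}\,d\omega .
\label{eq.I}
\end{equation}
No cancellation remains in this expression. The integrand is positive, and it decreases when any $Z_n$ increases.

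Appendix~\ref{app.JW} shows that the parity of the fermion vacuum is the sign of $\det M_\theta$, and that the first excited state is always the lowest state that is odd under the global spin flip. The gaps of the ferromagnetic and frustrated rings are consequently
\begin{equation}
 \cE=I+\Theta(S)\,\eP,\qquad
 \cE^{\rm fr}=\eA-I-\Theta(-S)\,\eP ,
\label{eq.gap}
\end{equation}
where $\Theta$ is the step function. Its value at the origin is immaterial, since $\eP=0$ for $S=0$. However many defects and bound states the ring has, the parity reversal discussed in Ref.~\cite{Oshikawa} occurs only at $S=0$.

\section{Bounds on the gap}
\label{sec.bounds}

In this section the ring is ferromagnetic. Put $A=D'(0)=e^S\cE_*^{-2}$.

We begin with $I$. Since all $Z_n$ are nonnegative, $D(\omega^2)\ge2\cosh S+A\omega^2$. Equation~\eqref{eq.logint} then gives
\begin{equation}
 I\le\frac{\cosh(S/2)-|\sinh(S/2)|}{\sqrt A}=e^{-S_+}\cE_* .
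\label{eq.Iup}
\end{equation}
For the opposite direction, set $t=1/\cosh S$. Equation~\eqref{eq.char} at $\theta=\pi/2$ shows that, for $z\ge0$,
\begin{equation}
 D(z)=\frac2t\prod_n\Bigl[1+\frac{z}{\epsilon_n(\pi/2)^2}\Bigr]
 \le\frac2t\,e^{Atz/2}.
\end{equation}
Expanding the logarithm in Eq.~\eqref{eq.I} in powers of $2/D$ and integrating the Gaussians, we find
\begin{equation}
 I\ge\frac1{\sqrt{2\pi At}}\sum_{k=1,3,\dots}\frac{t^k}{k^{3/2}} .
\end{equation}
Compare this series with
\begin{equation}
 \sqrt{2t}\,e^{-|S|/2}=\sqrt{1+t}-\sqrt{1-t}
 =\sum_{k=1,3,\dots}\frac{2}{2k-1}\binom{2k}{k}\frac{t^k}{4^k}.
\end{equation}
The coefficients agree for $k=1$. For $k\ge3$ the latter coefficient is at most $2/[(2k-1)\sqrt{\pi k}]$, which is smaller than $k^{-3/2}$. Hence
\begin{equation}
 I\ge\pi^{-1/2}e^{-S_+}\cE_* .
\label{eq.Ilow}
\end{equation}
Equations~\eqref{eq.Iup} and \eqref{eq.Ilow} prove Eq.~\eqref{eq.main} for $S\le0$.

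For $S>0$ we also need $\eP=1/\|M_0^{-1}\|$. Iterating $f_i=(g_i+J_if_{i+1})/h_i$ around the ring gives
\begin{equation}
 (M_0^{-1})_{ij}=\frac{1}{(1-e^{-S})\,h_{[i,j]}},\qquad i\le j<i+N,
\label{eq.inverse}
\end{equation}
with the column index read modulo $N$. The norm of a matrix lies between its largest entry and its Hilbert-Schmidt norm. Thus, with $h_{\min}=\min_Ch_C$,
\begin{equation}
 (1-e^{-S})\,\cE_*\le\eP\le(1-e^{-S})\,h_{\min}.
\label{eq.ePbounds}
\end{equation}
Adding Eq.~\eqref{eq.Ilow} proves the lower bound in Eq.~\eqref{eq.main} for $S>0$. Since $h_{\min}/N\le\cE_*\le h_{\min}$, the estimates so far also give, for either sign of $S$,
\begin{equation}
 \frac{h_{\min}}{\sqrt\pi\,N}\le\cE\le h_{\min}.
\label{eq.hmin}
\end{equation}
The weakest cluster field therefore gives $\ln\cE$ to within $\ln(\sqrt\pi N)$ in every sample.

To go further, write $D(z)=2\cosh\gamma(z)$ with $\gamma\ge0$ for $z\ge-\eP^2$. Appendix~\ref{app.concave} shows that $\gamma(z)^2$ is concave on this half-line. It therefore lies below its tangent at $z=0$:
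\begin{equation}
 \gamma(z)^2\le S^2+\ell^2z,\qquad
 \ell^2=\frac{AS}{\sinh S}=\frac{2S}{1-e^{-2S}}\,\cE_*^{-2}.
\label{eq.tangent}
\end{equation}
Here and below, such ratios are defined at $S=0$ by continuity. At $z=-\eP^2$ the inequality says $\eP\le|S|/\ell$. For $S>0$, Eq.~\eqref{eq.Iup} and the Cauchy-Schwarz inequality now give
\begin{equation}
 \frac{\cE}{\cE_*}\le\sqrt{\frac S2}\sqrt{1-e^{-2S}}+e^{-S}\le\sqrt{1+\frac S2},
\end{equation}
which completes the proof of Eq.~\eqref{eq.main}.

The tangent also yields the best lower bound at each fixed $S\le0$. The integrand of Eq.~\eqref{eq.I} is $2\ln\coth(\gamma/2)$, a decreasing function of $\gamma$. Define
\begin{equation}
 \Delta_0(S)=S_++\frac1\pi\int_0^\infty\ln\coth\frac{\sqrt{S^2+\omega^2}}2\,d\omega ,
\label{eq.Delta0}
\end{equation}
which, after an integration by parts, is the known scaling function of the uniform ring~\cite{Sachdev,Oshikawa}. Substituting Eq.~\eqref{eq.tangent} into Eq.~\eqref{eq.I}, we obtain
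\begin{equation}
 \rho(S)\le\frac{\cE}{\cE_*}\le1\quad(S\le0),\qquad
 \rho(S)\equiv\Delta_0(S)\sqrt{\frac{1-e^{-2S}}{2S}} .
\label{eq.sharp}
\end{equation}
In particular, $\rho(0)=\pi/4$.

Neither side of Eq.~\eqref{eq.sharp} can be improved at any $S\le0$. By Sec.~\ref{sec.scaling}, uniform rings have $\cE/\cE_*\to\rho(S)$ as $N\to\infty$ at any fixed $S$. For the upper bound take $N=2$, where
\begin{equation}
 2\cE=\sqrt{(J_1+J_2)^2+(h_1+h_2)^2}-\sqrt{(J_1+J_2)^2+(h_1-h_2)^2}.
\end{equation}
Letting $h_2=J_2\to\infty$ leaves $S$ unchanged, while both $\cE$ and $\cE_*$ tend to $h_1/\sqrt2$. Moreover, Laplace's method gives $\Delta_0(S)\sim\sqrt{2|S|/\pi}\,e^{-|S|}$ as $S\to-\infty$, so $\rho(S)\to1/\sqrt\pi$. As $S\to+\infty$ we have $\rho(S)\sim\sqrt{S/2}$. The lower constant in Eq.~\eqref{eq.main} and the leading growth of its upper bound are thus optimal as well.

Finally, compare a ring with the uniform ring whose couplings $\bar h$ and $\bar J$ are the geometric means of the $h_j$ and the $J_j$. The two have the same $S$. Group the terms of $Z_n$ into orbits under rotation. The geometric mean of the terms in an orbit equals their common value in the uniform ring, so $Z_n\ge\bar Z_n$ by the arithmetic-geometric mean inequality. The arcs of one and two sites show that $Z_1>\bar Z_1$ unless the ring is uniform. Hence $I<\bar I$ for a nonuniform ring. For $S>0$, testing Eq.~\eqref{eq.inverse} on a constant vector gives in the same way
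\begin{equation}
 \frac1{\eP}\ge\frac{\sum_Ch_C^{-1}}{N(1-e^{-S})}
 \ge\frac1{1-e^{-S}}\sum_{n=1}^N\frac{\bar J^{\,n-1}}{\bar h^n}
 =\frac1{\bar h-\bar J},
\end{equation}
and $\bar h-\bar J$ is the value of $\eP$ in the uniform ring. We conclude that
\begin{equation}
 \cE(\{h_j\},\{J_j\})\le\cE(\bar h,\bar J),
\label{eq.extremal}
\end{equation}
with equality only for the uniform ring.

\section{General mass profiles}
\label{sec.scaling}

Let $V_j$, $j\in\mathbb Z$, satisfy $V_{j+1}-V_j=\ln(h_j/J_j)$. The weight of an arc then factorizes between its two ends:
\begin{equation}
 h_{[i,j]}^{-2}=e^{2V_i}\cdot e^{-2V_j}h_j^{-2}.
\label{eq.factor}
\end{equation}
Let $W$ be a measurable, locally bounded function with $W(x+1)=W(x)+S$. It plays the role of the integrated mass, so a uniform mass is a linear term and a defect is a jump. We say that a sequence of rings has \emph{profile} $W$ and \emph{velocity} $v>0$ if their values of $S$ converge to that of $W$ and, for every continuous $f$ of compact support,
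\begin{equation}
 \frac1N\sum_jf\Bigl(\frac jN\Bigr)e^{2V_j}\to\frac1v\int fe^{2W}dx,\qquad
 \frac1N\sum_jf\Bigl(\frac jN\Bigr)\frac{e^{-2V_j}}{h_j^2}\to\frac1v\int fe^{-2W}dx .
\label{eq.hyp}
\end{equation}
Only these averages must converge. The couplings themselves may vary by amounts of order one from site to site.

By Eq.~\eqref{eq.factor}, $Z_n/N^{2n}$ is the integral of a product of the discrete measures in Eq.~\eqref{eq.hyp} over the bounded region
\begin{equation}
 \Omega_n=\{0<x_1\le y_1<x_2\le\dots<x_n\le y_n<x_1+1,\ x_n\le1\}.
\end{equation}
The boundary of $\Omega_n$ is a null set for the limiting product measure. Therefore
\begin{equation}
 \Bigl(\frac vN\Bigr)^{2n}Z_n\to
 Z_n[W]\equiv\int_{\Omega_n}\prod_{k=1}^ne^{-2[W(y_k)-W(x_k)]}\,dx_k\,dy_k .
\end{equation}
Dropping the disjointness of the arcs gives $Z_n\le Z_1^n/n!$. It follows that, uniformly on compact sets of complex $z$,
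\begin{equation}
 D\Bigl(\frac{v^2z}{N^2}\Bigr)\to
 D_W(z)\equiv2\cosh S+e^S\sum_{n\ge1}Z_n[W]\,z^n .
\label{eq.DW}
\end{equation}

We next pass to the limit in each term of Eq.~\eqref{eq.gap}. The volume of $\Omega_n$ is at most $4^n/(2n)!$, so $D_W$ is a nonconstant entire function of order at most $1/2$. By Hadamard's theorem, both $D_W-2$ and $D_W+2$ have zeros. By Eq.~\eqref{eq.char} and Hurwitz's theorem, these zeros are real and nonpositive. Denote the largest zeros of the two functions by $-q_{\rm P}^2$ and $-q_{\rm A}^2$, respectively, with $q_{\rm P},q_{\rm A}\ge0$. Hurwitz's theorem also gives $N\eP/v\to q_{\rm P}$ and $N\eA/v\to q_{\rm A}$.

In Eq.~\eqref{eq.I}, rescale $\omega$ by $v/N$. Since $Z_1[W]>0$, there is a constant $c>0$ such that $D(v^2\omega^2/N^2)-2\ge c\omega^2$ for all large $N$. The integrand is then bounded by the integrable function $\ln[1+4/(c\omega^2)]$, and dominated convergence applies.

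We have proved that \emph{every sequence of ferromagnetic rings with profile $W$ and velocity $v$ satisfies}
\begin{equation}
 \lim_{N\to\infty}\frac{N\cE}{v}=\Delta[W]\equiv
 \Theta(S)\,q_{\rm P}
 +\frac1{2\pi}\int_0^\infty\ln\frac{D_W(\omega^2)+2}{D_W(\omega^2)-2}\,d\omega .
\label{eq.Delta}
\end{equation}
For frustrated rings, $N\cE^{\rm fr}/v$ tends to $q_{\rm A}-\Theta(-S)q_{\rm P}$ minus the same integral term.

The discriminant can be computed from a $2\times2$ linear equation. With Pauli matrices $\tau^\alpha$,
\begin{equation}
 D_W(\omega^2)=\tr\bigl[e^{S\tau^z}U(1)\bigr],\qquad
 \frac{dU}{dx}=\omega\begin{pmatrix}0&e^{-2W}\\e^{2W}&0\end{pmatrix}U,\qquad U(0)=1.
\label{eq.ode}
\end{equation}
Indeed, in the iterated-integral expansion $U_{11}$ gives the part of $\Omega_n$ with $y_n<1$, and $U_{22}$ gives the part with $y_n>1$. Where $W$ is smooth, $\Psi=e^{W\tau^z}U$ obeys the Majorana equation $\Psi'=(W'\tau^z+\omega\tau^x)\Psi$ at imaginary energy. At a jump of $W$ by $u$, it is multiplied by $e^{u\tau^z}$. Equation~\eqref{eq.ode} itself involves no derivative of $W$.

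Every profile occurs with $v=1$. To see this, take $h_j=1$ and let $V_j$ be the average of $W$ over $[j/N,(j+1)/N]$. Lebesgue's differentiation theorem and bounded convergence then give Eq.~\eqref{eq.hyp}. Equations~\eqref{eq.main} and \eqref{eq.sharp} therefore hold with $\cE/\cE_*$ replaced by $\Delta[W]\sqrt{Z_1[W]}$. For $W=Sx$ we have $D_W(z)=2\cosh\sqrt{S^2+z}$, which gives $\Delta=\Delta_0(S)$ and $\Delta\sqrt{Z_1}=\rho(S)$. Equation~\eqref{eq.extremal} becomes
\begin{equation}
 \Delta[W]\le\Delta_0(S).
\end{equation}
Thus the scaling function of the uniform ring is the upper envelope of all ferromagnetic scaling functions.

Let us turn to examples. Take $J_j=1$ and $h_j=1+s/N$, and multiply $K$ of the bonds by nonzero numbers $b_1,\dots,b_K$. Let $l_kN$ be the distance from the $k$th defect to the next. Then $v=1$, $\eta=\prod_k\sgn b_k$, and $W$ has slope $s$ and jumps $u_k=-\ln|b_k|$. Hence
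\begin{equation}
 S=s+\sum_ku_k,\qquad
 D_W(\omega^2)=\tr\prod_{k=1}^Ke^{u_k\tau^z}e^{l_k(s\tau^z+\omega\tau^x)} .
\label{eq.defects}
\end{equation}
A transverse field multiplied by $e^{u_k}$ has the same effect as such a bond with $b_k>0$.

For $K=1$, with $\kappa=\sqrt{s^2+\omega^2}$, the discriminant is
\begin{equation}
 D^{(1)}(u)=2\cosh u\cosh\kappa+\frac{2s}{\kappa}\sinh u\sinh\kappa .
\end{equation}
The phase shift $\chi=\pi/2+2\arctan b$ of Ref.~\cite{Oshikawa} satisfies $\sin\chi=\tanh u$ and $|\cos\chi|=1/\cosh u$. At imaginary $\kappa$, the equations $D^{(1)}=\pm2$ are the quantization conditions of that paper. An integration by parts in Eq.~\eqref{eq.Delta} gives its integral term.

For $K=2$ and separation $l$, multiplying the matrices gives
\begin{equation}
 D^{(2)}=D^{(1)}(u_1+u_2)
 -\frac{4\omega^2}{\kappa^2}\sinh u_1\sinh u_2\,\sinh(\kappa l)\sinh[\kappa(1-l)] .
\end{equation}
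This determines the gap for all masses, strengths, and separations. As $l\to0$ the strengths $b_k$ multiply, in agreement with the critical fusion rule~\cite{BBR}. A simple check is the case $s=0$, $l=1/2$, $b_1=1/b_2=\tan(\varphi/2)$ with $0<\varphi<\pi$. Here $D^{(2)}=2+4\sinh^2(\omega/2)/\sin^2\varphi$, and differentiating Eq.~\eqref{eq.Delta} with respect to $\varphi$ leads to $\Delta=\varphi(\pi-\varphi)/\pi$. The ratio $\Delta\sqrt{Z_1}=\varphi(\pi-\varphi)/(\pi\sin\varphi)$ sweeps the interval $[\pi/4,1)$, exactly as Eq.~\eqref{eq.sharp} permits.

The same functions apply when the mass and defects are added to any critical background of fixed period. In that background $V_j$ is periodic, and Eq.~\eqref{eq.hyp} holds with $v^{-2}=\langle e^{2V}\rangle\langle e^{-2V}h^{-2}\rangle$, averaged over a period (compare Ref.~\cite{Luck}). The background shifts $W$ only by a constant, which drops out of $D_W$.

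\section{Random couplings}
\label{sec.random}

We now consider random ferromagnetic rings. Let $X$ be a standard Brownian motion on $[0,1]$, extended by $X(x+1)=X(x)+X(1)$, and let
\begin{equation}
 R=\max_{x\le y\le x+1}\,[X(y)-X(x)]
\label{eq.R}
\end{equation}
be its largest rise along an arc.

Weak disorder is known to produce a white-noise mass in the continuum~\cite{BunderMcKenzie,CGG}. Take $h_j=1$ and $\ln J_j=g\xi_j/\sqrt N-s/N$, where the $\xi_j$ are independent and identically distributed with mean zero and variance one. By Donsker's theorem and the Skorokhod representation~\cite{Billingsley}, the rings can be realized so that $V_{\lfloor Nx\rfloor}\to sx-gX(x)$ locally uniformly, almost surely. Equation~\eqref{eq.hyp} then holds, and
\begin{equation}
 N\cE\to\Delta[sx-gX]\quad\text{in distribution}.
\label{eq.crossover}
\end{equation}
The limit depends only on $s$ and $g$, whatever the distribution of $\xi_j$. At $g=0$ it is $\Delta_0(s)$. As $g\to\infty$, Laplace's method gives $(2g)^{-1}\ln Z_1[sx-gX]\to R$, and Eq.~\eqref{eq.main} implies
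\begin{equation}
 -g^{-1}\ln\Delta[sx-gX]\to R\quad\text{almost surely}.
\end{equation}
Equation~\eqref{eq.crossover} thus covers the entire crossover from conformal to activated scaling.

Disorder of fixed strength can be treated directly. Let the pairs $(h_j,J_j)$ be independent and identically distributed, with $\ln h_j$ and $\ln J_j$ square integrable. Assume that $\ln(J_j/h_j)$ has mean zero and variance $w^2>0$. By Eq.~\eqref{eq.hmin},
\begin{equation}
 0\le-\ln\cE-R_N\le\ln(\sqrt\pi N),\qquad
 R_N\equiv\max_{[i,j]}\,(V_i-V_j-\ln h_j).
\label{eq.RN}
\end{equation}
Square integrability implies that $\max_j|\ln h_j|/\sqrt N\to0$ in mean square. Since $R$ is a continuous functional of the path, Donsker's theorem gives
\begin{equation}
 \frac{-\ln\cE}{w\sqrt N}\to R\quad\text{in distribution}.
\label{eq.activated}
\end{equation}
Doob's inequality bounds the second moment of the left side uniformly, so the means converge too.

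To specify the distribution, write $R=\Gamma+\max(X(1),0)$. Appendix~\ref{app.brown} shows that the sign of $X(1)$ is independent of $(\Gamma,|X(1)|)$ and that, for $\alpha\ge0$ and $r>0$,
\begin{equation}
 \Ex\bigl[e^{-\alpha|X(1)|};\,\Gamma<r\bigr]
 =2\sum_{n\ge1}\Bigl(e^{-k_n^2/2}-e^{-n^2\pi^2/(2r^2)}\Bigr),
\label{eq.law}
\end{equation}
where the $k_n$ are the positive roots of $k\cos kr+\alpha\sin kr=0$. This determines the law of $R$. At $\alpha=0$, Poisson summation gives
\begin{equation}
 \Prob(\Gamma>r)=\sum_{n\in\mathbb Z}(-1)^ne^{-n^2\pi^2/(8r^2)}
 =\frac{8r}{\sqrt{2\pi}}\sum_{k=1,3,\dots}e^{-2k^2r^2}.
\end{equation}
Integrating over $r$ and adding $\Ex\max(X(1),0)=1/\sqrt{2\pi}$, we find the typical gap:
\begin{equation}
 \lim_{N\to\infty}\frac{-\Ex\ln\cE}{w\sqrt N}=\frac{\pi^2+4}{4\sqrt{2\pi}} .
\end{equation}

Moments of the gap are dominated by rare samples. For each $a>0$, Appendix~\ref{app.brown} proves
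\begin{equation}
 \lim_{N\to\infty}N^{-1/3}\ln\Prob\bigl(R_N\le aN^{1/3}\bigr)=-\frac{\pi^2w^2}{8a^2}.
\label{eq.small}
\end{equation}
Assume in addition that the $h_j$ are bounded above, so that $R_N$ is bounded below. By Eq.~\eqref{eq.RN}, $\Ex\,\cE^p$ equals $\Ex\,e^{-pR_N}$ up to a power of $N$. Divide the range of $R_N/N^{1/3}$ into finitely many short intervals and a tail. Equation~\eqref{eq.small} then shows that the decay rate is the minimum over $a$ of $pa+\pi^2w^2/(8a^2)$. For every $p>0$,
\begin{equation}
 \lim_{N\to\infty}N^{-1/3}\ln\Ex\,\cE^p=-\frac32\Bigl(\frac{\pi wp}{2}\Bigr)^{2/3}.
\label{eq.moments}
\end{equation}
For $p=1$ this is the rate predicted for open chains by Fisher and Young~\cite{FY}, who also treated the gap distribution of the ring. What Eqs.~\eqref{eq.activated} and \eqref{eq.moments} add to their work is a proof starting from the Hamiltonian, valid for any nonzero disorder strength.

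The gap within the even sector, $\cE_{\rm even}=\epsilon_1(\pi)+\epsilon_2(\pi)$, follows in the same way. By Eq.~\eqref{eq.char}, $Z_2/Z_1$ is the ratio of the second to the first elementary symmetric function of the numbers $\epsilon_n(\pi)^{-2}$. It is therefore within a factor $N^2$ of $\epsilon_2(\pi)^{-2}$. Each of $Z_1$ and $Z_2$ is within a factor $N^4$ of its largest term. Donsker's theorem gives
\begin{equation}
 \frac{-\ln\cE_{\rm even}}{w\sqrt N}\to R^{(2)}-R\quad\text{in distribution},
\end{equation}
where $R^{(2)}$ is the largest total rise of $X$ along two nonoverlapping arcs. The limit is almost surely positive, because the arc that attains $R$ contains a falling subarc that can be removed. For rings, this gives a full limit theorem for the quantity that was bounded from one side for open chains in Ref.~\cite{Tang}.

\section{Conclusion}
\label{sec.conclusion}

We have extended the universal scaling of the lowest gap from one defect in a uniform ring to an arbitrary mass profile, with a proof of convergence from the lattice. The result, Eq.~\eqref{eq.Delta}, retains only the integrated mass and one velocity. It covers defects, gradients, and the crossover to infinite randomness in a single formula.

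For ferromagnetic rings the gap also obeys general laws that hold at every size. The uniform ring has the largest gap at fixed geometric means of the couplings. On the ordered side and at criticality, the cluster sum $\cE_*$ determines the gap within the optimal window~\eqref{eq.sharp}.

Our proofs concern the nearest-neighbor model~\eqref{eq.H}. We expect Eq.~\eqref{eq.Delta} to hold for nonintegrable chains in the Ising universality class, with renormalized $W$ and $v$, but we have not proved this. For frustrated rings we have obtained the exact gap and its scaling limit, while an analogue of Eq.~\eqref{eq.main} remains open.

\appendix

\section{Exact solution and fermion parity}
\label{app.JW}

Let $P=\prod_j\sigma^x_j$, and define the Majorana operators $\alpha_j=(\prod_{k<j}\sigma^x_k)\sigma^z_j$ and $\beta_j=(\prod_{k<j}\sigma^x_k)\sigma^y_j$. Then
\begin{equation}
 \sigma^x_j=i\alpha_j\beta_j,\qquad
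 \sigma^z_j\sigma^z_{j+1}=-i\alpha_{j+1}\beta_j\ \ (j<N),\qquad
 \sigma^z_N\sigma^z_1=iP\alpha_1\beta_N .
\end{equation}
In a sector of fixed $P$,
\begin{equation}
 \mathcal H=-\frac i2\sum_{j,k}(M_\theta)_{jk}\,\alpha_k\beta_j,\qquad e^{i\theta}=-\eta P .
\end{equation}
Take a real singular value decomposition $M_\theta=O_1\,\mathrm{diag}(\epsilon_n)\,O_2^T$, and set $\beta'=O_1^T\beta$ and $\alpha'=O_2^T\alpha$. With occupation numbers defined by $i\alpha'_n\beta'_n=1-2\nu_n$,
\begin{equation}
 \mathcal H=\sum_n\epsilon_n(\theta)\bigl(\nu_n-\tfrac12\bigr),\qquad
 P=\det O_1\det O_2\,(-1)^{\sum_n\nu_n}.
\end{equation}
If $\det M_\theta\ne0$, then $\det O_1\det O_2=\sgn\det M_\theta$. By Eq.~\eqref{eq.detM} this sign is $+1$ for $\theta=\pi$ and $\sgn S$ for $\theta=0$. For $S=\theta=0$, a zero mode adjusts the parity at no cost. Writing $E_\theta=-\frac12\sum_n\epsilon_n(\theta)$, the lowest energies in the sectors are
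\begin{equation}
\begin{array}{c|cc}
 & P=+1 & P=-1\\ \hline
 \eta=+1 & E_\pi & E_0+\Theta(S)\eP\\
 \eta=-1 & \ E_0+\Theta(-S)\eP\ & E_\pi+\eA
\end{array}
\end{equation}
Since $E_0-E_\pi=I$, the differences within the rows are the expressions in Eq.~\eqref{eq.gap}.

It remains to show that these differences are the lowest gaps. In the $\sigma^z$ basis, $\mathcal H$ is irreducible and has nonpositive off-diagonal entries for either $\eta$. By the Perron-Frobenius theorem the ground state is unique and has $P=+1$. The second row of the table then gives
\begin{equation}
 I+\eP<\eA
\label{eq.order}
\end{equation}
for $S\le0$. The duality $(h_j,J_j)\to(J_j,h_{j+1})$ rotates the cycle of Sec.~\ref{sec.exact} by one step. It preserves $D$ and reverses $S$, so Eq.~\eqref{eq.order} holds for all $S$.

For $\eta=1$, the first even excitation costs $\epsilon_1(\pi)+\epsilon_2(\pi)$, which exceeds $\cE$ by Eq.~\eqref{eq.order}. For $\eta=-1$, it costs at least $\epsilon_2(0)-\Theta(-S)\eP$. The matrices $M_0$ and $M_\pi$ agree on the hyperplane $f_1=0$, so the min-max principle gives $\epsilon_2(0)\ge\eA$. As $I>0$, this excitation costs more than $\cE^{\rm fr}$.

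\section{Concavity of the squared quasimomentum}
\label{app.concave}

The function $\gamma$ is the quasimomentum of a periodic Jacobi matrix, up to a factor of $i$. Using its mapping properties to obtain spectral estimates is an established method; see Ref.~\cite{KK} and references therein.

For real $z>-\eP^2$, Eq.~\eqref{eq.char} at $\theta=0$ gives $D(z)>2$. Hence $\epsilon_n(\theta)\ge\eP$ for all $n$ and $\theta$. With principal logarithms, the Thouless formula~\cite{Thouless}
\begin{equation}
 \gamma(z)=\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_n\ln\bigl[z+\epsilon_n(\theta)^2\bigr]
 -\sum_j\ln(h_jJ_j)
\end{equation}
therefore defines an analytic function outside $(-\infty,-\eP^2]$.

Write $D=\lambda+\lambda^{-1}$ with $|\lambda|\ge1$. The factorization
$D-2\cos\theta=\lambda(1-e^{i\theta}/\lambda)(1-e^{-i\theta}/\lambda)$
shows that $\mathrm{Re}\,\gamma=\ln|\lambda|\ge0$. For real $z>-\eP^2$, $\gamma$ is real, and so it agrees with the function in Sec.~\ref{sec.bounds}. For $\mathrm{Im}\,z>0$, each logarithm has a positive imaginary part. Thus $\mathrm{Im}(\gamma^2)=2\,\mathrm{Re}\,\gamma\,\mathrm{Im}\,\gamma\ge0$ in the upper half-plane.

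The Nevanlinna representation~\cite{Donoghue} now gives
\begin{equation}
 \gamma(z)^2=c_0+c_1z+\int\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)d\mu(t)
\end{equation}
with a positive measure $\mu$. Because $\gamma^2$ is real and analytic on $(-\eP^2,\infty)$, the measure is supported in $(-\infty,-\eP^2]$. For $z>-\eP^2$ it follows that
\begin{equation}
 (\gamma^2)''(z)=2\int\frac{d\mu(t)}{(t-z)^3}\le0 .
\end{equation}
Concavity extends to the endpoint by continuity. Finally, $\gamma(0)=|S|$ and $(\gamma^2)'=D'\gamma/\sinh\gamma$, which gives the tangent in Eq.~\eqref{eq.tangent}. For $S=0$ the derivative at the origin is one-sided.

\section{Brownian motion on a ring}
\label{app.brown}

Passing to the complementary arc in Eq.~\eqref{eq.R} gives $R[X]-R[-X]=X(1)$. Hence $\Gamma=\min(R[X],R[-X])$ is invariant under $X\to-X$. This proves the independence of the sign of $X(1)$. It also reduces Eq.~\eqref{eq.law} to the event $X(1)<0$, on which $\Gamma=R$.

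For $y\ge0$, define reflected Brownian motion by
\begin{equation}
 Y^y(t)=y+X(t)+L^y(t),\qquad
 L^y(t)=\max\Bigl(0,\,-y-\min_{0\le x\le t}X(x)\Bigr).
\end{equation}
Kill this process at level $r$ and weight it by $e^{-\alpha L^y}$. By the Feynman-Kac formula, its transition density is the heat kernel of $-\frac12\partial^2$ on $[0,r]$ with $f'(0)=\alpha f(0)$ and $f(r)=0$. The eigenvalues of this operator are $k_n^2/2$. Paths with $L^y(1)=0$ contribute the kernel with Dirichlet conditions at both ends. Both kernels are continuous, so as $\delta\to0$ the quantity
\begin{equation}
 \frac1{2\delta}\int_0^\infty dy\;
 \Ex\Bigl[e^{-\alpha L^y(1)};\ L^y(1)>0,\ \max_{[0,1]}Y^y<r,\ |Y^y(1)-y|<\delta\Bigr]
\label{eq.trace}
\end{equation}
tends to the difference of their traces. That difference is the sum in Eq.~\eqref{eq.law}, without the factor $2$.

We can also perform the $y$ integral first. Let $m=\min_{[0,1]}X$. The condition $L^y(1)>0$ means $y<-m$, and in that case $Y^y(1)=y_*\equiv X(1)-m$, independently of $y$. Almost surely $y_*>0$ and $X(1)\ne0$. Moreover $y_*<-m$ exactly when $X(1)<0$, and then $L^{y_*}(1)=|X(1)|$. Since $-y_*=\min_{[-1,0]}X$,
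\begin{equation}
 Y^{y_*}(t)=\max_{-1\le x\le t}\,[X(t)-X(x)],\qquad0\le t\le1 .
\end{equation}
When $X(1)<0$, any $x<t-1$ is improved by replacing it with $x+1$. Thus $\max_{[0,1]}Y^{y_*}=R$. By bounded convergence, Eq.~\eqref{eq.trace} tends to $\Ex[e^{-\alpha|X(1)|};X(1)<0,R<r]$ whenever $r$ is not an atom of $R$. This proves Eq.~\eqref{eq.law} for such $r$, and left continuity extends it to all $r$.

We prove Eq.~\eqref{eq.small} by the usual block argument for small deviations~\cite{Mogulskii}. Put $r=aN^{1/3}$, fix a large $T$, and divide the ring into $\lfloor Nw^2/(Tr^2)\rfloor$ blocks whose lengths differ by at most one. The blocks are independent, and their lengths are asymptotic to $Tr^2/w^2$. From now on $Y^y$ denotes reflected Brownian motion on $[0,T]$. The lowest eigenvalue of $-\frac12\partial^2$ on $[0,1]$, with reflection at $0$ and killing at $1$, is $\pi^2/8$.

If $R_N\le r$, then $\ln h_C^{-1}\le r$ for every arc inside each block. By Donsker's theorem, the probability of this event for one block tends to $\Prob(\max_{[0,T]}Y^0\le1)$. The eigenfunction expansion bounds this by $c_2e^{-\pi^2T/8}$, with $c_2$ independent of $T$.

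Conversely, run the recursion $y\to\max(y+\zeta,0)$ with successive steps $\zeta=-\ln h_1,\ln J_1,-\ln h_2,\dots$. Call a block good if the recursion, started at $r/2$ at its beginning, stays below $r$ and ends below $r/2$. The probability of a good block tends to
\begin{equation}
 \Prob\Bigl(\max_{[0,T]}Y^{1/2}<1,\ Y^{1/2}(T)<\tfrac12\Bigr)\ge c_3e^{-\pi^2T/8},
\end{equation}
where the lowest eigenfunction supplies a constant $c_3>0$ for all large $T$. Suppose every block is good. The recursion is monotone in its starting point, so it stays below $r$ for any number of turns around the ring. Its value dominates every sum of consecutive steps ending at that point, and each $\ln h_C^{-1}$ is such a sum. Hence $R_N\le r$.

Multiplying the block probabilities shows that all limit points of $N^{-1/3}\ln\Prob(R_N\le r)$ lie within $O(1/T)$ of $-\pi^2w^2/(8a^2)$. Letting $T\to\infty$ proves Eq.~\eqref{eq.small}.

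\end{document}
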